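\documentclass[a4paper,10pt,reqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage{hyperref}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{assumption}{Assumption (HS)}
\numberwithin{equation}{section}
\DeclareMathOperator{\realpart}{Re}
\renewcommand{\Re}{\realpart}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\jx}{\langle x\rangle}

\title{\textbf{Absence of Dirac Eigenvalues\\ from the Classical Virial Theorem}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
Cossetti, Fanelli and Pizzichillo used a new second-order multiplier to show that
Dirac operators with small, critically decaying matrix potentials have no
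eigenvalues. We give a simpler proof. Multiplied by the eigenvalue, the classical
virial theorem becomes an identity between squares, to which Hardy's inequality
applies directly. This settles the massive case, and the massless case whenever the
potential has a scalar limit at infinity, with better constants and with no
smallness of commutators. The remaining case follows from the same lemma with a
different test function.
\end{abstract}

{\renewcommand{\thefootnote}{}
\footnotetext{\emph{2020 Mathematics Subject Classification}: 81Q10, 35Q40, 35P05.}
\footnotetext{\emph{Keywords}. Dirac operators, Virial theorem, Hardy inequality,
Absence of point spectrum.}}

\section{Introduction}

A bound state $\psi$ of a quantum Hamiltonian $H$ gives every observable $A$ a
constant expectation value, so that formally $\ip{[H,A]\psi}{\psi}=0$. For
$H=-\Delta+V$ and the generator of dilations $G=-i(x\cdot\nabla+d/2)$, this is the
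\emph{virial theorem}
\[
2\|\nabla\psi\|^2=\ip{(x\cdot\nabla V)\psi}{\psi}.
\]
The left-hand side is positive, and so Hardy's inequality excludes bound states when
$x\cdot\nabla V$ is small (see \cite{W,CK}).

The relativistic counterpart of $-\Delta$ on $\R^d$ is the Dirac operator
\[
H_D=D+m\beta,\qquad D:=\alpha\cdot p,\qquad p=-i\nabla,\qquad m\geq0 .
\]
Here $\alpha_1,\dots,\alpha_d,\beta$ are pairwise anticommuting Hermitian matrices on
$\C^N$, $N=2^{\lfloor(d+1)/2\rfloor}$, each with square $I$. For $H=H_D+V$ the virial
theorem is again classical \cite{A,K,T}. It reads
\begin{equation}\label{eq:virial}
\ip{(D-U)\psi}{\psi}=0,\qquad U:=x\cdot\nabla V .
\end{equation}
The kinetic term now has no sign. To restore positivity, Cossetti, Fanelli and
Pizzichillo \cite{CFP} replaced $G$ by the second-order operator $L=\{H_D,iG\}$,
and deduced that small potentials create no eigenvalues.

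\medskip
The purpose of this note is to show that the positivity is already contained in
\eqref{eq:virial}. Let $H\psi=\lambda\psi$. We multiply \eqref{eq:virial} by
$\lambda$, replace $\lambda\psi$ by $H\psi$, and complete the square. The result is
\begin{equation}\label{eq:key}
\|D\psi\|^2+\|(D+V-U)\psi\|^2=\|V\psi\|^2+\|U\psi\|^2+m\ip{\{\beta,U\}\psi}{\psi}.
\end{equation}
The eigenvalue has disappeared, and $\|D\psi\|=\|\nabla\psi\|$. If $V$ vanishes at
infinity, the hypotheses of \cite{CFP} and Hardy's inequality control each term on
the right.

We work in the setting of \cite{CFP}.

\begin{assumption}
The potential $V$ is Hermitian, smooth on $\Omega:=\R^d\setminus\{0\}$, and bounded
away from the origin. The operator $H=H_D+V$ is essentially self-adjoint on
$C_c^\infty(\R^d;\C^N)$, and the domain of its closure lies in $H^1(\R^d;\C^N)$.
\end{assumption}

The following two statements are the main spectral result of that paper
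\cite[Thms.~1.3 and~1.4]{CFP}. The norms in them are discussed in
Remark~\ref{rem:norms}. The local smoothing estimates of \cite{CFP} are a separate
application of its method and are not considered here.

\begin{theorem}[Massless case]\label{thm:massless}
Let $d\geq3$ and $m=0$, and assume \textup{(HS)}. Suppose that
\begin{equation}\label{eq:hyp}
|\nabla V|\leq\frac{C_1}{|x|^2},\qquad
|[\alpha_j,V]|\leq\frac{C_2}{|x|}\quad(j=1,\dots,d),
\end{equation}
where $\frac{4C_1}{d-2}+C_2<1$. Then $\sigma_p(H)=\varnothing$.
\end{theorem}

\begin{theorem}[Massive case]\label{thm:massive}
Let $d\geq3$ and $m>0$, and assume \textup{(HS)}. Suppose that \eqref{eq:hyp} holds
together with
\begin{equation}\label{eq:hypm}
|x\cdot\nabla\{V,\beta\}|\leq\frac{C_3}{|x|^2},\qquad
|[\beta,V]|\leq\frac{C_4}{|x|^2},
\end{equation}
where $\frac{4C_1}{d-2}+C_2+\frac{2mC_4}{d-2}+\frac{2mC_3}{(d-2)^2}<1$.
Then $\sigma_p(H)=\varnothing$.
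\end{theorem}

Identity \eqref{eq:key} gives more than this. Throughout the paper we write
\[
a:=\frac{2C_1}{d-2},\qquad \mu:=\frac{2mC_3}{(d-2)^2},\qquad s_+:=\max\{s,0\}.
\]

\begin{theorem}[Scalar limit at infinity]\label{thm:scalar}
Let $d\geq3$ and $m\geq0$, and assume \textup{(HS)}. Suppose that $V(x)$ tends to a
multiple of $I$ as $|x|\to\infty$, that $|\partial_rV|\leq C_1|x|^{-2}$, and, if
$m>0$, that $\{\beta,U\}\leq C_3|x|^{-2}I$ with $C_3\geq0$. If
\begin{equation}\label{eq:small}
2a^2+2\mu<1+(1-2a)_+^2,
\end{equation}
then $\sigma_p(H)=\varnothing$. Condition \eqref{eq:small} holds in particular when
$2a+\mu<1$.
\end{theorem}

\begin{remark}[Meaning of the norms]\label{rem:norms}
Matrices are measured in the operator norm, and $|\nabla V|$ may be any norm that
dominates $|\omega\cdot\nabla V|$ for all unit vectors $\omega$. The paper \cite{CFP}
does not specify its norms. Its proof, in the estimates of the terms $I_1$ and $I_2$
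of Section~3, uses \eqref{eq:hyp} in the summed form
\begin{equation}\label{eq:summed}
\Big|\sum_j\alpha_j\partial_jV\Big|\leq\frac{C_1}{|x|^2},\qquad
\Big|\sum_j[\alpha_j,V]\xi_j\Big|\leq\frac{C_2}{|x|}\Big(\sum_j|\xi_j|^2\Big)^{1/2}
\quad(\xi_j\in\C^N).
\end{equation}
We understand Theorem~\ref{thm:massless} in the same sense. We use
\eqref{eq:summed} in one case only: $m=0$, $d$ is odd, and the limit of $V$ at
infinity is not scalar. In every other case, including all of
Theorem~\ref{thm:massive}, the bounds are needed only for each $j$ separately. In the
exceptional case that weaker reading is untenable: Appendix~\ref{app} shows that it
makes Theorem~\ref{thm:massless} false for large odd $d$.
\end{remark}

\begin{remark}[Role of the constants]
The constants $C_2$ and $C_4$ do not occur in Theorem~\ref{thm:scalar}. In the proof
of Theorem~\ref{thm:massive}, the commutator bounds serve only to show that the limit
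of $V$ is scalar. For $m=0$, condition \eqref{eq:small} reads
$C_1<(d-2)/(2\sqrt2)$, while Theorem~\ref{thm:massless} requires at least
$C_1<(d-2)/4$.
\end{remark}

\begin{remark}[Comparison with earlier work]
Identity \eqref{eq:virial} has long been used to confine the eigenvalues to certain
intervals; see \cite{A,K,T}, and \cite{KOY,SU} for the massless operator.
Arrizabalaga, Cossetti and Morales \cite{ACM} exclude all eigenvalues by squaring $H$
and applying the method of multipliers. The closest work is \cite{CFP}. There one
expands $[V,L]$ into five terms and estimates each of them. Since $L\psi$ need not
lie in $L^2$, the computation is justified by an $H^2$ regularization, for which
\cite{CFP} refers to \cite{ACM}.

The proof of Theorems~\ref{thm:massive} and~\ref{thm:scalar} below involves no
second-order operator, no commutator of $V$ with $H_D$, and no regularity beyond
$H^1$. We have not found \eqref{eq:key} in the literature. In the exceptional
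massless case we arrive at the identity of \cite{CFP} and estimate it as they do.
What is new there is only the derivation, which takes a few lines and needs no
regularization.
\end{remark}

\subsubsection*{Structure of the paper}
Section~\ref{sec:prelim} lists the elementary facts that we need, and
Section~\ref{sec:proof} contains all the proofs of the theorems.
Appendix~\ref{app} gives the example announced in Remark~\ref{rem:norms}. The proofs
do not depend on it.

\section{Preliminaries}\label{sec:prelim}

We write $\|\cdot\|$ and $\ip{\cdot}{\cdot}$ for the norm and the inner product of
$L^2(\R^d;\C^N)$.

\begin{itemize}
\item For $\psi\in H^1$ the anticommutation relations give
\begin{equation}\label{eq:clifford}
\|D\psi\|=\|\nabla\psi\|,\qquad \Re\ip{D\psi}{\beta\psi}=0 .
\end{equation}

\item For $d\geq3$ and $\psi\in H^1$ we have Hardy's inequality
\begin{equation}\label{eq:hardy}
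\big\||x|^{-1}\psi\big\|\leq\tfrac{2}{d-2}\|\nabla\psi\| .
\end{equation}

\item Any $2n$ pairwise anticommuting involutions on $\C^{2^n}$ generate the full
matrix algebra \cite[Ch.~1]{F}. Hence a matrix that commutes with
$\alpha_1,\dots,\alpha_d$ and $\beta$ is scalar. If $d$ is even, commuting with
$\alpha_1,\dots,\alpha_d$ is enough.

\item If $|\nabla V|\leq C_1|x|^{-2}$, then $V$ has a limit $V_\infty$ at infinity.
Indeed, $V$ converges uniformly along rays, and its oscillation on the sphere $|x|=r$
is at most $\pi C_1/r$.
\end{itemize}

\section{Absence of point spectrum}\label{sec:proof}

In this section $|\partial_rV|\leq C_1|x|^{-2}$, and $\psi\in H^1$ is a nonzero
solution of
\begin{equation}\label{eq:eigen}
(H-\lambda)\psi=0,\qquad\lambda\in\R,
\end{equation}
normalized by $\|\nabla\psi\|=1$. Thus $\|D\psi\|=1$, and $\|U\psi\|\leq a$ by
\eqref{eq:hardy}. We let $H$ act as a differential expression on $\Omega$.

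We first recall the proof of the virial theorem, allowing a general test function.

\begin{lemma}[Virial identity]\label{lem:virial}
If $\chi\in L^2\cap H^1_{\mathrm{loc}}(\Omega)$ and $|x|(H-\lambda)\chi\in L^2$, then
\begin{equation}\label{eq:test}
\ip{(D-U)\psi}{\chi}=\ip{\partial_r\psi}{|x|(H-\lambda)\chi}.
\end{equation}
The choice $\chi=\psi$ gives \eqref{eq:virial}.
\end{lemma}

\begin{proof}
Since $[H,x\cdot\nabla]=D-U$, applying $x\cdot\nabla$ to \eqref{eq:eigen} gives
\[
(H-\lambda)(x\cdot\nabla\psi)=(D-U)\psi
\]
in the sense of distributions on $\Omega$. Fix $\eta\in C_c^\infty(\R^d)$ equal to
$1$ near the origin, and put $\eta_n(x)=\eta(x/n)-\eta(nx)$. As
$x\cdot\nabla\psi\in L^2_{\mathrm{loc}}$, we may test against $\eta_n\chi$, which is
an $H^1$ function with compact support in $\Omega$. We obtain
\[
\ip{(D-U)\psi}{\eta_n\chi}
=\ip{\partial_r\psi}{\eta_n|x|(H-\lambda)\chi-i|x|(\alpha\cdot\nabla\eta_n)\chi}.
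\]
The functions $\eta_n$ and $|x|\nabla\eta_n$ are uniformly bounded, and on $\Omega$
they tend pointwise to $1$ and $0$. Dominated convergence yields \eqref{eq:test}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:scalar}]
Subtracting the same real constant from $V$ and $\lambda$, we may assume that $V$
vanishes at infinity. Integration along rays gives $|V|\leq C_1/|x|$, so
$\|V\psi\|\leq a$.

Multiply \eqref{eq:virial} by $2\lambda$, substitute
$\lambda\psi=(D+V)\psi+m\beta\psi$, and take real parts. By \eqref{eq:clifford},
\[
2\Re\ip{(D-U)\psi}{(D+V)\psi}=2m\Re\ip{U\psi}{\beta\psi}=m\ip{\{\beta,U\}\psi}{\psi}.
\]
The left-hand side equals
$\|D\psi\|^2+\|(D+V-U)\psi\|^2-\|V\psi\|^2-\|U\psi\|^2$, as one sees by expanding the
square. This proves \eqref{eq:key}.

By the triangle inequality, $\|(D+V-U)\psi\|\geq(1-2a)_+$. By \eqref{eq:hardy}, the
last term of \eqref{eq:key} is at most $2\mu$. Therefore
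\[
1+(1-2a)_+^2\leq2a^2+2\mu,
\]
which contradicts \eqref{eq:small}.

Finally, if $2a+\mu<1$, then $a<\frac12$ and
$2\mu<2(1-a)^2=1+(1-2a)^2-2a^2$, so that \eqref{eq:small} holds.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:massive}]
By \eqref{eq:hyp} and \eqref{eq:hypm}, the limit $V_\infty$ exists and commutes with
every $\alpha_j$ and with $\beta$. It is therefore scalar. Moreover
$\{\beta,U\}=x\cdot\nabla\{V,\beta\}$ and $2a+\mu<1$, so Theorem~\ref{thm:scalar}
applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:massless}]
The limit $V_\infty$ exists and commutes with every $\alpha_j$. If it is scalar, as
it must be when $d$ is even, Theorem~\ref{thm:scalar} applies.

Otherwise we use Lemma~\ref{lem:virial} with $\chi=D\psi=(\lambda-V)\psi$, which
belongs to $L^2\cap H^1_{\mathrm{loc}}(\Omega)$. By \eqref{eq:eigen},
\[
(H-\lambda)\chi=-[D,V]\psi
=i\sum_j\big(\alpha_j(\partial_jV)\psi+[\alpha_j,V]\partial_j\psi\big).
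\]
Thus $\||x|(H-\lambda)\chi\|\leq a+C_2$ by \eqref{eq:summed} and \eqref{eq:hardy}.
Now \eqref{eq:test} gives the contradiction
\[
1=\|D\psi\|^2\leq\|U\psi\|+\big\||x|(H-\lambda)\chi\big\|\leq2a+C_2<1.\qedhere
\]
\end{proof}

\appendix
\section{On the reading of the norms}\label{app}

\begin{proposition}\label{prop:example}
There is an absolute constant $K$ with the following property. For every odd
$d\geq3$ there is a smooth bounded Hermitian potential $V$ such that
$0\in\sigma_p(D+V)$ and
\[
|\partial_jV|\leq\frac{K}{|x|^2},\qquad
|[\alpha_j,V]|\leq\Big(\frac12+\frac4{\sqrt d}\Big)\frac1{|x|}\qquad(j=1,\dots,d).
\]
\end{proposition}

Such a potential satisfies (HS). If we put
$|\nabla V|^2=\sum_j|\partial_jV|^2$ and read \eqref{eq:hyp} for each $j$ separately,
we may take $C_1=K\sqrt d$. Then $\frac{4C_1}{d-2}+C_2\to\frac12$ as $d\to\infty$,
although there is an eigenvalue.

The construction damps an oscillating free solution, an idea that goes back to von
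Neumann and Wigner \cite{vNW}; see \cite{IJ} for an anisotropic version. Our wave
travels almost parallel to the diagonal of $\R^d$. The potential that damps it then
has commutators of order $d^{-1/2}$ with the individual $\alpha_j$, up to a small
error.

\begin{proof}
\emph{Notation.} Let $\gamma$ be a multiple of $\alpha_1\cdots\alpha_d$ that is a
Hermitian involution. It commutes with each $\alpha_j$ and anticommutes with $\beta$.
The matrices $\sigma_j=\gamma\alpha_j$ act on $E=\ker(\beta-I)$ as anticommuting
Hermitian involutions.

Put $e=d^{-1/2}(1,\dots,1)$ and write $x=te+y$ with $y\perp e$. Let
$D'=\sigma\cdot p_y$ and $P_\pm=\frac12(I\pm\sigma\cdot e)$, and fix a nonzero
$z\in P_+E$. For a large parameter $R$ set
\[
s=(R^2+|y|^2)^{1/2},\qquad \jx=(s^2+t^2)^{1/2},\qquad w=\jx^{-2},\qquad
\theta=\partial_tw/w=-2t\jx^{-2}.
\]
The symbol $O_j$ stands for any smooth function with values in the matrices on $E$
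whose derivatives of each order $\ell\geq0$ are $O(\jx^{-j-\ell})$, uniformly in $R$.
Note that $O_{j+1}=R^{-1}O_j$.

Choose $\kappa\in C_c^\infty(\R)$, independent of $d$, with
$|\kappa'(\tau)-(1+\tau^2)^{-1}|\leq\frac1{64}(1+\tau^2)^{-1/2}$. One may take
$\arctan\tau$ times a cutoff that varies slowly in $\log(1+\tau^2)$. Define
\[
k=-4s^{-1}\kappa(t/s),\qquad q=\partial_tk+4\jx^{-2}.
\]
Then $k=O_1$, $q=O_2$ and $|q||y|\leq\frac1{16}\jx^{-1}$. Also
$\nabla_y(wk)=wO_3\,y$, with a scalar $O_3$.

\smallskip
\emph{The eigenfunction.} Let $g(y)$ be the smooth radial solution of
$\Delta_yg=-g$ with $g(0)=1$. Put $h=y\cdot\nabla g$ and $v=(g+D'g)z$. Then
$gz=P_+v$, $D'g\,z=P_-v$, and $v=O(|y|^{-(d-2)/2})$. The radial equation for $g$
gives
\begin{gather*}
h=i(\sigma\cdot y)D'g,\qquad D'h=i(\sigma\cdot y)g-(d-3)D'g,\\
y\cdot\nabla h=-|y|^2g-(d-3)h,\qquad(\Delta_y+1)h=-2g .
\end{gather*}
In particular $hz$ and $D'h\,z$ are of the form $O_{-1}v$, and
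$(y\cdot\nabla h)z=O_{-2}v$. With $b_\pm=\frac12(R\pm R^{-1})$, define
\[
f=w(g+iR^{-1}kh),\qquad u=e^{ib_-t}(f+R^{-1}D'f)z .
\]
We have $(f+D'f)z=w(I+R^{-1}O_0)v$. For large $R$ this relation can be inverted:
\begin{equation}\label{eq:invert}
e^{ib_-t}wv=(I+R^{-1}O_0)(P_++RP_-)u .
\end{equation}
Hence $u\neq0$. Moreover $u\in L^2$, because $|u|\lesssim w|v|$ and
$\iint(1+t^2+\rho^2)^{-2}\,dt\,d\rho<\infty$.

\smallskip
\emph{The equation.} Let $T=-i\partial_t+i\theta$. Using $b_+\pm b_-=R^{\pm1}$, we
find
\[
e^{-ib_-t}(\sigma\cdot p-b_++i\theta\,\sigma\cdot e)u
=\big(Tf-R^{-1}TD'f-R^{-1}(\Delta_y+1)f\big)z .
\]
The product rule and the identities above give
\begin{align*}
Tf&=R^{-1}w(\partial_tk)h,\\
TD'f\,z&=\big(D'Tf-i(D'\theta)f\big)z=R^{-1}wO_1v,\\
(\Delta_y+1)f\,z&=-4\jx^{-2}whz+R^{-1}wO_1v .
\end{align*}
The right-hand side is therefore $R^{-1}qwhz+R^{-2}wO_1v$. Since
$hz=i(\sigma\cdot y)P_-v$, relation \eqref{eq:invert} turns this into
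\[
(\sigma\cdot p-b_+)u=Qu,\qquad Q=-i\theta\,\sigma\cdot e+Q_1,\qquad
Q_1=iq(\sigma\cdot y)P_-+R^{-1}O_1 .
\]
Take $R$ large, depending on $d$. Then $|Q_1|\leq\frac18\jx^{-1}$. Also
$|\partial_jQ|\leq\frac K2\jx^{-2}$ with $K$ absolute, because $\theta$ and $q$ are
fixed smooth homogeneous functions of $(t,s)$, of degrees $-1$ and $-2$.

\smallskip
\emph{The potential.} Let $\Pi=\frac12(I+\beta)$, $M=\gamma Q\Pi$, and
$V=-b_+\gamma-M-M^*$. Since $\gamma E\perp E$, we have $M^*u=0$. Hence
\[
(D+V)u=\gamma(\sigma\cdot p-b_+-Q)u=0,
\]
and $u\in H^1$ because $V$ is bounded. The bound on $\partial_jV$ follows from that
on $\partial_jQ$. Finally,
\[
V=-b_+\gamma+i\theta(\alpha\cdot e)\beta+V_1,\qquad
|V_1|\leq2|Q_1|\leq\tfrac14\jx^{-1}.
\]
As $[\alpha_j,(\alpha\cdot e)\beta]=2d^{-1/2}\beta$ and $|\theta|\leq2\jx^{-1}$, the
commutator bound follows.
\end{proof}

\begin{thebibliography}{KOY15}

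\bibitem[ACM25]{ACM} N.~Arrizabalaga, L.~Cossetti and M.~Morales,
\emph{On the point spectrum of electromagnetic Dirac operators},
arXiv:2509.03627 (2025).

\bibitem[Alb72]{A} S.~Albeverio,
\emph{On bound states in the continuum of $N$-body systems and the virial theorem},
Ann. Physics \textbf{71} (1972), 167--276.

\bibitem[CFP26]{CFP} L.~Cossetti, L.~Fanelli and F.~Pizzichillo,
\emph{Relativistic virial operators}, arXiv:2603.22947 (2026).

\bibitem[CK24]{CK} L.~Cossetti and D.~Krej\v{c}i\v{r}\'ik,
\emph{The virial theorem and the method of multipliers in spectral theory},
arXiv:2407.12379 (2024).

\bibitem[Fri00]{F} T.~Friedrich,
\emph{Dirac operators in Riemannian geometry}, Amer. Math. Soc., 2000.

\bibitem[IJ03]{IJ} A.~D.~Ionescu and D.~Jerison,
\emph{On the absence of positive eigenvalues of Schr\"odinger operators with rough
potentials}, Geom. Funct. Anal. \textbf{13} (2003), 1029--1081.

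\bibitem[Kal76]{K} H.~Kalf,
\emph{The virial theorem in relativistic quantum mechanics},
J. Funct. Anal. \textbf{21} (1976), 389--396.

\bibitem[KOY15]{KOY} H.~Kalf, T.~Okaji and O.~Yamada,
\emph{The Dirac operator with mass $m_0\geq0$: non-existence of zero modes and of
threshold eigenvalues}, Doc. Math. \textbf{20} (2015), 37--64; erratum, 2017.

\bibitem[SU13]{SU} K.~M.~Schmidt and T.~Umeda,
\emph{Schnol's theorem and spectral properties of massless Dirac operators with
scalar potentials}, arXiv:1309.3950 (2013).

\bibitem[Tha92]{T} B.~Thaller, \emph{The Dirac equation}, Springer, 1992.

\bibitem[vNW29]{vNW} J.~von Neumann and E.~Wigner,
\emph{\"Uber merkw\"urdige diskrete Eigenwerte},
Phys. Z. \textbf{30} (1929), 465--467.

\bibitem[Wei67]{W} J.~Weidmann,
\emph{The virial theorem and its application to the spectral theory of
Schr\"odinger operators}, Bull. Amer. Math. Soc. \textbf{73} (1967), 452--456.

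\end{thebibliography}
\end{document}
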